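\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{\bf Stochastic porous media equations and self-organized criticality: a sharp threshold for convergence to the critical state under conservative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
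Let $X\ge0$ solve the sand-pile equation $dX=\Delta H(X)dt-\dv(X\circ dW)$ in $\R^d$, $d\ge3$, where $X$ is the excess over the critical state and $W$ is a smooth isotropic Brownian velocity field with degree of compressibility $\wp\in[0,1]$. Put $\wp_c=2d/(d^2-d+2)$. If $\wp<\wp_c$, then $\int X(t)d\xi\to0$ exponentially fast, almost surely. If $\wp>\wp_c$, then the limit is positive with positive probability, for every nonzero initial state and however weak the noise. At $\wp_c$ the Lyapunov dimension of the flow of $W$ equals $d-2$. For small $\wp$ the critical state is almost surely reached in finite time. For $d\ge4$ we exhibit a third regime, just below $\wp_c$, in which the critical state attracts exponentially fast but, with positive probability, is never reached.\smallskip\\
{\bf Key words and phrases:} porous media equation, self-organized criticality, transport noise, isotropic Brownian flow, Lyapunov dimension, capacity.\smallskip\\
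{\bf Mathematics Subject Classification:} 60H15; 76S05; 37H15.
\end{abstract}

\section{Introduction}

In self-organized criticality a system is drawn to a critical state by its own dynamics, without any tuning of parameters. The basic example is the sand-pile of Bak, Tang and Wiesenfeld \cite{BTW}. Its continuum version \cite{BJ} is
\begin{equation}\label{det}
\partial_tX=\Delta H(X),
\end{equation}
where $H$ is the Heaviside function and $X$ is the height measured from the critical state. For $X\ge0$, space splits at time $t$ into the {\it critical region} $\{X(t)=0\}$ and the {\it supercritical region} $\OO^t_+=\{X(t)>0\}$, and the latter disappears in finite time \cite{DD}. Since no tuning is supposed to be needed, one wants to know which random perturbations leave the critical state attracting.

For the multiplicative noise $X\,dW$ in a bounded domain, this question was taken up in \cite{BDR}. Barbu and R\"ockner \cite{BR} proved for $d\le3$ that the volume of $\OO^t_+$ is integrable in time and that the mass $\int X(t)d\xi$ has a limit $\ell$. They raised the question whether $\ell=0$. Gess \cite{G} then proved almost sure extinction in finite time in every dimension, for finitely many modes and under a mild condition on the coefficients. See \cite{RW} for the Zhang model and \cite{HLL} for fast diffusion with nonlinear noise.

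In these works the noise creates and destroys mass. A sand-pile, however, conserves mass in the bulk. The natural linear noise which respects this law is transport by a random velocity field:
\begin{equation}\label{main0}
dX-\Delta H(X)dt=-\dv(X\circ dW).
\end{equation}
The only extinction theorem for the sand-pile with noise of gradient type that we know of is due to Turra \cite{T}. It needs $d=1$ and a viscosity term which dominates the noise.

We study \eqref{main0} in $\R^d$, $d\ge3$, so that the sink is at infinity, as in \cite{BRR}. The field $W$ is smooth and isotropic (the Kraichnan model \cite{FGV}). We find that the critical state is {\it not} always attracting, and we locate the transition exactly. Let $\lambda_1>\dots>\lambda_d$ be the Lyapunov exponents of the flow of $W$. The first main result, Theorem \ref{tA}, states that
\begin{equation}\label{crit}
\begin{array}{lcl}
\lambda_1+\dots+\lambda_{d-2}>0&\Longrightarrow&\ell=0\ \ \PP\mbox{-a.s.},\\[1mm]
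\lambda_1+\dots+\lambda_{d-2}<0&\Longrightarrow&\PP(\ell>0)>0,
\end{array}
\end{equation}
with exponential decay in the first case. In three dimensions the pile therefore relaxes if the flow is chaotic and may fail to relax if the flow is contracting. In the second case both conclusions of \cite{BR} quoted above remain true, and yet $\ell\ne0$. The second main result, Theorem \ref{tB}, gives extinction in finite time for weakly compressible noise. It also shows that, for $d\ge4$, extinction in finite time can fail while $\ell=0$. The noise and the domain differ from those of \cite{BR,G}, so our theorems do not contain theirs.

The mechanism is the following. The drift removes mass at a rate equal to the Newtonian capacity of $\OO^t_+$, and the noise pushes mass towards a fractal set. The drift does not see sets of dimension less than $d-2$. That the dimension of this fractal is the Lyapunov dimension is the Kaplan--Yorke formula, proved for random diffeomorphisms of compact manifolds by Ledrappier and Young \cite{LY}; see also \cite{BGH} for the Kraichnan model. This formula guides us but is not used. The proofs borrow an integral estimate of Falconer \cite{F}, the covering method of Douady and Oesterl\'e \cite{DO}, a test function of Blanchard and Porretta \cite{BP}, and the second moment method for directed polymers \cite{Bo}. The link between \eqref{det} and obstacle problems is known; see, e.g., \cite{BCNO}.

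\bigskip\noindent{\bf Notation.} Throughout, $d\ge3$ and $k=d-2$. We write $m$ for Lebesgue measure, $|\cdot|_p$ for the norm of $L^p(\R^d)$, and $B(\xi,r)$ for a closed ball. The space $\dot H^1$ is the completion of $C_c^\infty(\R^d)$ for the norm $|\nabla g|_2$. The Newton kernel is $G(z)=c_d|z|^{-k}$, and
$$\capa(E)=\inf\{|\nabla g|_2^2;\ g\in\dot H^1,\ g\ge1\mbox{ a.e. on }E\}.$$
Integrable functions are identified with measures, and $\phi_\#\mu$ is the image of $\mu$ under $\phi$. The $\beta_j$ are independent Brownian motions on a stochastic basis $(\Omega,\F,\F_t,\PP)$. Positive constants $c,C$ may change from line to line.

\section{Hypotheses and the main results}

Let $H(r)=1$ for $r>0$ and $H(0)=[0,1]$. With $W=\sum_jv_j\beta_j$, equation \eqref{main0} reads
\begin{equation}\label{eq}
dX-\Delta H(X)dt\ni-\sum_j\dv(v_jX)\circ d\beta_j\ \ \mbox{in }(0,\infty)\times\R^d,\qquad X(0)=x.
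\end{equation}
We make two assumptions.\medskip

(H1) $\sum_jv_j(\xi)\otimes v_j(\zeta)=Q(\xi-\zeta)$, where $Q$ is smooth, has bounded derivatives, is not constant, and satisfies $Q(Oz)=OQ(z)O^*$ for all orthogonal $O$.\medskip

(H2) $x$ is bounded, nonnegative and compactly supported.\medskip

\noindent The {\it intensity} and the {\it degree of compressibility} of the noise are the constants
$$S=\sum_j|Dv_j|^2,\qquad\wp=\frac1S\sum_j(\dv v_j)^2,$$
where $|Dv_j|$ is the Hilbert--Schmidt norm. One has $\wp=0$ for divergence-free fields, $\wp=1$ for gradient fields, and $0\le\wp\le1$ in general.

Let $\phi_{s,t}$ be the flow of $d\phi=\sum_jv_j(\phi)d\beta_j$, for which the It\^o and Stratonovich forms coincide. Put $\phi_t=\phi_{0,t}$ and $J_t=\det D\phi_t$. As usual for transport noise, we define solutions through the flow.

\begin{definition}\label{def}{\rm An adapted process $X\ge0$ is a solution to \eqref{eq} if the following holds $\PP$-a.s. The function $Y(t,a)=J_t(a)X(t,\phi_ta)$ is bounded and compactly supported on each $[0,T]\times\R^d$. Moreover, there is $\eta\in L^2_{\rm loc}([0,\infty);\dot H^1)$ with $\eta\in H(X)$ a.e. such that, for all $t\ge0$ and $f\in C_c^\infty(\R^d)$,
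\begin{equation}\label{weak}
\int Y(t)f\,da=\int xf\,da-\int_0^t\!\!\int\nabla\eta(s)\cdot\nabla(f\circ\phi_s^{-1})\,d\xi\,ds.
\end{equation}}
\end{definition}

Thus $X(t)=(\phi_t)_\#Y(t)$. We shall see that $Y$ is monotone in $t$. It\^o's product formula for $Y(t,a)f(\phi_ta)$ then gives the weak form of \eqref{eq},
$$d\langle X,f\rangle=\langle\eta+\tfrac12Q^{11}(0)X,\Delta f\rangle dt+\sum_j\langle X,v_j\cdot\nabla f\rangle d\beta_j.$$
We write $M(t)=|X(t)|_1$ for the mass.

\begin{theorem}\label{tW} Under {\rm(H1)} and {\rm(H2)}, equation \eqref{eq} has a solution, and it is unique path by path. It satisfies
\begin{equation}\label{mass}
M(t)+\int_0^t\capa(\OO^s_+)ds=|x|_1,\quad t\ge0.
\end{equation}
In particular, $\ell=\lim_{t\to\infty}M(t)$ exists and $\int_0^\infty m(\OO^t_+)^{k/d}dt\le C|x|_1$.
\end{theorem}

Let $\tau=\inf\{t;\ M(t)=0\}$ be the extinction time, and set
$$\wp_c=\frac{2d}{d^2-d+2},\qquad\wp_0=\frac8{d^3+6d^2+8d-16}.$$
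Then $0<\wp_0<\wp_c\le3/4$.

\begin{theorem}\label{tA} Assume {\rm(H1)} and {\rm(H2)}.
\begin{itemize}
\item[\rm(i)] If $\wp<\wp_c$, there is $\gamma>0$, independent of $x$, such that
$$\lim_{t\to\infty}e^{\gamma t}M(t)=0,\quad\PP\mbox{-a.s.}$$
\item[\rm(ii)] If $\wp>\wp_c$, then $\PP(\ell>0)>0$ for every $x\not\equiv0$. Moreover, there is $p\in(0,1)$ such that, for $x$ supported in a compact set $K$,
\begin{equation}\label{large}
\E\ell\ge|x|_1-C_K|x|_1^{1-p}.
\end{equation}
\end{itemize}
\end{theorem}

The intensity $S$ plays no role in the threshold. By \eqref{large}, a high pile retains almost all of its mass when $\wp>\wp_c$, although by \eqref{mass} this mass lives on sets whose capacity is integrable in time.

\begin{theorem}\label{tB} Assume {\rm(H1)} and {\rm(H2)}.
\begin{itemize}
\item[\rm(i)] If $\wp<\wp_0$, then $\tau<\infty$, $\PP$-a.s.
\item[\rm(ii)] Let $d\ge4$ and $Q=(1-\wp)Q_0+\wp Q_1$. Here $Q_0,Q_1$ are fixed compactly supported covariances as in {\rm(H1)}, of intensity $1$ and of compressibility $0$ and $1$, respectively. Then there is $\wp_1<\wp_c$ such that $\PP(\tau=\infty)>0$ for all $\wp\in(\wp_1,\wp_c]$ and all $x\not\equiv0$.
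\end{itemize}
\end{theorem}

Examples of $Q_0$ and $Q_1$ are multiples of $D^2g-(\Delta g)I$ and $-D^2g$, where $g=\chi*\chi$ and $\chi\in C_c^\infty$ is radial. For such a family and $d\ge4$, three different behaviours occur as $\wp$ increases: extinction in finite time, exponential decay without extinction, and survival of mass.

We shall use the following standard facts on the flow; see \cite[Chapter 4]{K} for (F1), (F2) and \cite{LJ,BH} for (F3).\medskip

(F1) The $\phi_{s,t}$ are smooth diffeomorphisms with stationary independent increments. Their law is invariant under conjugation by rigid motions.\medskip

(F2) For $T>0$ and $q\in\R$, we have $\E\sup_{t\le T}|\phi_ta-\phi_tb|^q\le C|a-b|^q$. The supremum of $|D\phi_t|+|D^2\phi_t|+J_t^{-1}$ over $[0,T]\times B(0,1)$ has all moments.\medskip

(F3) Let $V_j(t)=|D\phi_t(0)e_1\wedge\dots\wedge D\phi_t(0)e_j|$, so that $V_d=J_t(0)$. Put
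$$c_0=\frac S{d(d-1)(d+2)},\quad c_L=c_0(d-1)(1+2\wp),\quad c_N=c_0(d+1-2\wp),\quad\rho=\frac{\wp S}d.$$
Then $(\log V_1,\dots,\log V_d)$ is a Brownian motion with drift. Per unit time, $\log V_j$ has mean $\Lambda_j=\lambda_1+\dots+\lambda_j$, variance $\Sigma_j$, and covariance $j\rho$ with $\log V_d$, where
$$\Lambda_j=\frac j4\big((2d-j-1)c_N-(j+1)c_L\big),\qquad\Sigma_j=\frac j2\big((j+1)c_L-(j-1)c_N\big).$$
In particular, $\Lambda_j/j$ decreases in $j$, $\Lambda_d=-d\rho/2$, and
\begin{equation}\label{Lam}
\Lambda_k=c_0kd\Big(1-\frac\wp{\wp_c}\Big),\qquad\Sigma_k=c_0k\big(2+\wp(d^2-d-2)\big).
\end{equation}
So Theorem \ref{tA} is the criterion \eqref{crit}.

Theorem \ref{tW} is proved in Section 3, parts (i) of Theorems \ref{tA} and \ref{tB} in Section 4, and parts (ii) in Section 5.

\section{Proof of Theorem \ref{tW}}

In this section the path $t\mapsto\phi_t$ is fixed. We first show that, in the coordinates of the flow, the pile is eroded by the equilibrium measure of its support.

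\begin{lemma}\label{lE} Let $X$ be a solution. For a.e.\ $t$ there is a finite measure $\nu_t\ge0$ such that
\begin{equation}\label{nu}
Y(r)-Y(t)=\int_r^t\nu_u\,du\ \ (r\le t),\qquad-M'(t)=\nu_t(\R^d)=\capa(\OO^t_+).
\end{equation}
The function $\theta_t(a)=\int G(\phi_ta-\phi_tb)\nu_t(db)$ is at most $1$ everywhere. It equals $1$ a.e.\ on $\{Y(t)>0\}$, and also $\nu_t$-a.e.
\end{lemma}

\pf Let $\nu_t$ be the distribution $f\mapsto\int\nabla\eta(t)\cdot\nabla(f\circ\phi_t^{-1})$. By \eqref{weak}, for a.e.\ $t\le T$ it is supported in a fixed compact set. Hence $\nu\in L^2(0,T;H^{-1}(\R^d))$, $Y'=-\nu$ in $H^{-1}$, and $M'(t)=-\langle\nu_t,1\rangle$.

Let $t>0$ be a point of differentiability at which $\eta(t)\in H(X(t))$ a.e. Take $g\in\dot H^1$ with $g\le1$ and $g=1$ a.e.\ on $\OO^t_+$. The function $r\mapsto\int(1-g\circ\phi_t)Y(r)da$ is nonnegative and vanishes at $r=t$. So its derivative vanishes there, that is,
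$$\int\nabla\eta(t)\cdot\nabla g\,d\xi=-M'(t).$$
This holds in particular for $g=\eta(t)$. It follows that $-M'(t)=|\nabla\eta(t)|_2^2$ and that $\eta(t)$ minimizes $|\nabla g|_2^2$ among these $g$. By truncation, $\eta(t)$ is also the minimizer in the definition of $\capa(\OO^t_+)$.

Comparison with $\eta(t)+\eps f$, $f\ge0$, gives $-\Delta\eta(t)\ge0$. Thus $\nu_t\ge0$, and $\theta_t\circ\phi_t^{-1}$ is the superharmonic version of $\eta(t)$. Being everywhere the limit of its averages over small balls, it is at most $1$ everywhere. Finally, $\int\theta_t\,d\nu_t=|\nabla\eta(t)|_2^2=\nu_t(\R^d)$, so $\theta_t=1$, $\nu_t$-a.e.\qed

This proves \eqref{mass} and $0\le Y\le x$. We choose $Y(t,a)$ nonincreasing and right-continuous in $t$, so that $\nu_t(da)dt=-d_tY(t,a)\,da$. Three consequences will be needed. First, by Sobolev's inequality,
\begin{equation}\label{E1}
-M'(t)\ge c\,m(\OO^t_+)^{k/d}.
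\end{equation}
Second, suppose that $\phi_u(E)$ lies in a ball of radius $R$ for each $u\in[r,t]$. Evaluating $\theta_u\circ\phi_u^{-1}\le1$ at the centre gives $c_dR^{-k}\nu_u(E)\le1$, whence
\begin{equation}\label{E2}
\int_E(Y(r)-Y(t))da\le c_d^{-1}(t-r)R^k.
\end{equation}
Third, for a.e.\ $a$ with $Y(t,a)>0$ we have $\theta_u(a)=1$ for a.e.\ $u<t$. Integrating over $u\in[r,t]$, we get for such $a$
\begin{equation}\label{E3}
t-r\le\int\sup_{r\le u\le t}G(\phi_ua-\phi_ub)\,\big(Y(r,b)-Y(t,b)\big)db.
\end{equation}

Uniqueness follows from the next lemma.

\begin{lemma}\label{lU} Two solutions with data $x^1,x^2$ satisfy
$$|(Y^1(t)-Y^2(t))^+|_1\le|(x^1-x^2)^+|_1,\quad t\ge0.$$
\end{lemma}

\pf Fix a time $r$ at which Lemma \ref{lE} applies to both solutions. Put $w=\theta^1_r-\theta^2_r$ and $\mu=\nu^1_r-\nu^2_r$, and transport both by $\phi_r$, so that $-\Delta w=\mu$. For $f\in C_c^\infty$ with $0\le f\le1$, let $g_\eps=\min\{1,(w/\eps+f)^+\}$, as in \cite{BP}. Potentials of finite energy are quasi-continuous, and so is $g_\eps\in\dot H^1$. Therefore (see \cite[Section 2.2]{FOT})
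$$\int g_\eps\,d\mu=\int\nabla w\cdot\nabla g_\eps\,d\xi\ge-\frac\eps4|\nabla f|_2^2.$$
Letting $\eps\to0$ gives $\mu(w>0)+\int_{\{w=0\}}f\,d\mu\ge0$. This extends to all Borel $f$ with values in $[0,1]$. Hence
\begin{equation}\label{kato}
\nu^1_r(E)\ge\nu^2_r(E)\quad\mbox{if }\{\theta^1_r>\theta^2_r\}\subset E\subset\{\theta^1_r\ge\theta^2_r\}
\end{equation}
up to $(\nu^1_r+\nu^2_r)$-null sets.

Let $\pi(dr\,da)=(\nu^1_r+\nu^2_r)(da)dr$. Both marginals of $\pi$ are absolutely continuous. We claim that, for $i=1,2$ and $\pi$-a.e.\ $(r,a)$,
\begin{equation}\label{alive}
Y^i(r-,a)>0\ \Longrightarrow\ \theta^i_r(a)=1.
\end{equation}
If $Y^i(r,a)>0$, then $Y^i(q,a)>0$ for some rational $q>r$. Outside a fixed null set, $a$ is then a density point of $\{Y^i(q)>0\}$. On this set $\theta^i_r=1$ a.e., so averaging over small balls gives $\theta^i_r(a)=1$. The remaining set $\{Y^i(r-,a)>0=Y^i(r,a)\}$ is a graph over $a$. On it, $\nu^i_r(da)dr$ has a positive density with respect to $da$, so it has the same null sets as $\pi$. Thus \eqref{alive} follows there from Lemma \ref{lE}.

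Now fix $t$ and set
$$E=\{Y^1(t)>Y^2(t)\}\cup\{a;\ Y^1(r-,a)>0=Y^2(r-,a)\mbox{ for some }r\in(0,t]\}.$$
For $\pi$-a.e.\ $(r,a)$ with $r\le t$, at least one of $Y^1(r-,a)$, $Y^2(r-,a)$ is positive. If both are, then $\theta^1_r(a)=\theta^2_r(a)$. If only the first is, then $a\in E$ and $\theta^1_r(a)\ge\theta^2_r(a)$. If only the second is, then $a\notin E$ by monotonicity, and $\theta^1_r(a)\le\theta^2_r(a)$. So \eqref{kato} applies to $E$ for a.e.\ $r\le t$. Since $Y^1(t)\ge Y^2(t)$ on $E$, \eqref{nu} yields
$$|(Y^1(t)-Y^2(t))^+|_1=\int_E(Y^1(t)-Y^2(t))da\le\int_E(x^1-x^2)da.\eqno\Box$$

We turn to existence. Let $h>0$ and $Y_0=x$. Given $Y_i$, put $f=(\phi_{ih})_\#Y_i$, and let $\eta_i$ minimize $\frac h2|\nabla g|_2^2-\int fg$ over all $g\in\dot H^1$ with $g\le1$. For this obstacle problem, $\eta_i\ge0$ and $0\le-h\Delta\eta_i\le f$, and $f+h\Delta\eta_i=0$ a.e.\ on $\{\eta_i<1\}$ (the Lewy--Stampacchia inequality; see \cite[Chapter IV]{KS}). Define $Y_{i+1}$ by $(\phi_{ih})_\#Y_{i+1}=f+h\Delta\eta_i$. Then
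\begin{equation}\label{sch}
0\le Y_{i+1}\le Y_i,\qquad Y_{i+1}(1-\eta_i\circ\phi_{ih})=0,\qquad h|\nabla\eta_i|_2^2\le|Y_i|_1-|Y_{i+1}|_1.
\end{equation}
Let $Y^h$ be the piecewise linear interpolation of the $Y_i$, and $\eta^h$ the piecewise constant interpolation of the $\eta_i$. By \eqref{sch}, $\eta^h$ is bounded in $L^2(0,\infty;\dot H^1)$, $0\le Y^h\le x$, and $Y^h$ is bounded in $H^1(0,T;H^{-1})$.

Along a subsequence, $Y^h\to Y$ in $C([0,T];H^{-1})$ for all $T$, and $\eta^h\to\eta$ weakly. The limits satisfy \eqref{weak}. The functions $\eta_i\circ\phi_{ih}$, interpolated in the same way, converge to $\eta\circ\phi$ weakly in $L^2(0,T;H^1_{\rm loc})$. So we may pass to the limit in the integral of the second relation in \eqref{sch}. This gives $Y(1-\eta\circ\phi)=0$ a.e., that is, $\eta\in H(X)$. By Lemma \ref{lU} the whole family $Y^h$ converges. Each $Y^h$ is adapted, hence so is $Y$. This completes the proof of Theorem \ref{tW}.

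By uniqueness, $X(t_0+\cdot)$ is the solution with datum $X(t_0)$ for the flow $\phi_{t_0,t_0+\cdot}$.

\section{Proof of Theorems \ref{tA}(i) and \ref{tB}(i)}

By \eqref{E3}, a point survives only if the mass around it has a large potential. We show that the flow reduces a fractional moment of this potential.

For $\alpha\ge0$, $0<p\le1$ and $k\le s\le k+1$, define $\Gamma=\Gamma(\alpha,p,s)$ by
$$\E\Big[V_d(t)^{-\alpha}\big(V_k(t)^{k+1-s}V_{k+1}(t)^{s-k}\big)^{-p}\Big]=e^{\Gamma t}.$$
By (F3), $\Gamma$ is a polynomial in $(\alpha,p,s)$, and
\begin{equation}\label{Gam}
\Gamma(\alpha,p,k)=\tfrac12\alpha(\alpha+1)d\rho+\alpha pk\rho-p\Lambda_k+\tfrac12p^2\Sigma_k.
\end{equation}
For a given $T>0$ we write $A=D\phi_T(0)$ and $J=\det A$. Let $\sigma_1\ge\dots\ge\sigma_d$ be the singular values of $A$, and let $\omega_j=\sigma_1\cdots\sigma_j$, so that $\omega_j\ge V_j(T)$.

\begin{lemma}\label{lP} Let $k<s<k+1$. For a finite measure $\mu$, put
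$$U=\int\frac{\mu(dz)}{|z|^s},\quad U'=\int\frac{\mu(dz)}{|\phi_Tz-\phi_T0|^s},\quad U^*=\int\sup_{t\le T}\frac{\mu(dz)}{|\phi_tz-\phi_t0|^s}.$$
Then
\begin{align}
\E[J^{-\alpha}(U^*)^p]&\le CU^p,\label{P1}\\
\E[J^{-\alpha}(U')^p]&\le C_se^{\Gamma T}U^p+C\mu(\R^d)^p.\label{P2}
\end{align}
Here $C$ is independent of $\mu$, and $C_s$ depends only on $d$ and $s$.
\end{lemma}

\pf For random variables $\Xi,\Theta\ge0$, H\"older's inequality gives
\begin{equation}\label{Ho}
\E[\Xi\Theta^p]\le(\E\Xi)^{1-p}(\E[\Xi\Theta])^p.
\end{equation}
With $\Xi=J^{-\alpha}$ and $\Theta=U^*$, this and (F2) yield \eqref{P1}.

For \eqref{P2}, let $\omega_s=\omega_k^{k+1-s}\omega_{k+1}^{s-k}$ and $\Xi=J^{-\alpha}\omega_s^{-p}$. Then $\E\Xi\le e^{\Gamma T}$. Since $s<d$ is not an integer, the average of $|Ae|^{-s}$ over unit vectors $e$ is at most $c_s/\omega_s$, with $c_s$ depending only on $d$ and $s$ \cite[Lemma 2.2]{F}. The law of $A$ is invariant under orthogonal conjugation, which does not change $\Xi$ or $\omega_s$. Hence, for every unit vector $e$,
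\begin{equation}\label{rot}
\E\big[\Xi\,\omega_s|Ae|^{-s}\big]\le c_s\E\Xi.
\end{equation}
The function $g(z)=|z|^s\,\E[\Xi\,\omega_s|\phi_Tz-\phi_T0|^{-s}]$ is radial. By (F2) it is bounded, and by uniform integrability it tends to the left-hand side of \eqref{rot} as $z\to0$. So $g\le2c_s\E\Xi$ near $0$, and therefore
$$\E[\Xi\,\omega_sU']\le2c_s(\E\Xi)U+C\mu(\R^d).$$
Now apply \eqref{Ho} with $\Theta=\omega_sU'$.\qed

\begin{proposition}\label{pD} Suppose that $\Gamma(\alpha,p,s)<0$ for some $p\in(0,1]$ and $s\in(k,k+1)$.
\begin{itemize}
\item[\rm(a)] If $\alpha=0$, then $\ell=0$, $\PP$-a.s.
\item[\rm(b)] If $\ell=0$, $\PP$-a.s., then, for some $\gamma>0$ independent of $x$,
$$\int_0^\infty e^{\gamma t}|X(t)|_{1+\alpha}^{1+\alpha}\,dt<\infty,\quad\PP\mbox{-a.s.}$$
\end{itemize}
\end{proposition}

\pf Fix $T$ so large that $C_se^{\Gamma T}\le1/4$. Write $M_n=M(nT)$ and $K_n=\{Y(nT)>0\}$, and put
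$$U_n(a)=\int\frac{Y(nT,b)\,db}{|\phi_{nT}a-\phi_{nT}b|^s},\qquad U_n^*(a)=\int\sup_{nT\le t\le(n+1)T}\frac{Y(nT,b)\,db}{|\phi_ta-\phi_tb|^s}.$$
Let $F_n(a)=J_{nT}(a)^{-\alpha}$. We apply Lemma \ref{lP}, conditionally on $\F_{nT}$, to the measure $X(nT)$ centred at $\phi_{nT}a$. By (F1) and the monotonicity of $Y$,
\begin{align}
\E[F_{n+1}(U_n^*)^p\,|\,\F_{nT}]&\le CF_nU_n^p,\label{R1}\\
\E[F_{n+1}U_{n+1}^p\,|\,\F_{nT}]&\le F_n\big(\tfrac14U_n^p+CM_n^p\big).\label{R2}
\end{align}
By \eqref{E3} and H\"older's inequality, $T\le c_d(U_n^*)^{k/s}(M_n-M_{n+1})^{1-k/s}$ a.e.\ on $K_{n+1}$. With $\kappa=p(s-k)/k>0$, this reads
\begin{equation}\label{R3}
1_{K_{n+1}}\le C\,1_{K_n}(U_n^*)^p(M_n-M_{n+1})^\kappa.
\end{equation}

(a) Here $F_n=1$. The function $U_0$ is bounded and $M_n\le M_0$. So \eqref{R2} and \eqref{R1} give $\sup_{n,a}\E(U_n^*(a))^p<\infty$. By Fatou's lemma, $\PP$-a.s., $\liminf_nU_n^*(a)<\infty$ for a.e.\ $a$. On the other hand, $M_n-M_{n+1}\to0$, so \eqref{R3} forces $U_n^*\to\infty$ a.e.\ on $\bigcap_nK_n$. This set is therefore null, and $M_n\le|x|_\infty m(K_n)\to0$.

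(b) Let $\eps>0$, $n_0\ge1$ and $\Omega_0=\{M_{n_0}\le\eps\}$. For $n\ge n_0$ put
$$y_n=\E\Big[1_{\Omega_0}\int_{K_n}F_n\,da\Big],\qquad z_n=\E\Big[1_{\Omega_0}\int_{K_n}F_nU_n^p\,da\Big].$$
These are finite, by \eqref{P1} with $nT$ in place of $T$. By \eqref{R1}--\eqref{R3},
$$z_{n+1}\le\tfrac14z_n+C\eps^py_n,\qquad y_{n+1}\le C\eps^\kappa z_n,$$
with $C$ independent of $\eps$, $n_0$ and $x$. For a small fixed $\eps$ it follows that $y_{n+1}+z_{n+1}\le\frac12(y_n+z_n)$.

For $nT\le t\le(n+1)T$ we have
$$|X(t)|_{1+\alpha}^{1+\alpha}=\int Y(t)^{1+\alpha}J_t^{-\alpha}da\le|x|_\infty^{1+\alpha}\int_{K_n}J_t^{-\alpha}da.$$
The expectation of the right-hand side on $\Omega_0$ is at most $C|x|_\infty^{1+\alpha}y_n$. So the assertion holds a.s.\ on $\Omega_0$, for any $\gamma<T^{-1}\log2$. Since $\ell=0$ a.s., $\PP(\Omega_0)\to1$ as $n_0\to\infty$.\qed

\noindent{\bf Proof of Theorem \ref{tA}(i).} If $\wp<\wp_c$, then $\Lambda_k>0$ by \eqref{Lam}. By \eqref{Gam}, $\Gamma(0,p,k)<0$ for small $p$, and hence $\Gamma(0,p,s)<0$ for some $s>k$. Proposition \ref{pD} gives $\int_0^\infty e^{\gamma t}M(t)dt<\infty$ a.s. As $M$ is nonincreasing, $e^{\gamma t}M(t)\to0$.\qed

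\noindent{\bf Proof of Theorem \ref{tB}(i).} Insert \eqref{Lam} and $\rho=c_0\wp(d-1)(d+2)$ into \eqref{Gam}. This gives
$$\Gamma\Big(\frac k2,1,k\Big)=c_0k(d-1)\Big(\frac\wp{\wp_0}-1\Big)<0.$$
So $\Gamma(\alpha,1,s)<0$ for some $\alpha>k/2$ and $s>k$. Put $q=1+\alpha>d/2$. Since $\wp<\wp_c$, we have $\ell=0$. By Proposition \ref{pD}(b), almost surely $|X(t)|_q\le1$ outside a set of times of finite measure. At such times H\"older's inequality gives $m(\OO^t_+)\ge M(t)^{q/(q-1)}$, and \eqref{E1} becomes
$$M'(t)\le-cM(t)^{\vartheta},\qquad\vartheta=\frac{qk}{(q-1)d}<1.$$
If $M$ never vanished, the nonincreasing function $M^{1-\vartheta}$ would have derivative at most $-c(1-\vartheta)$ on a set of infinite measure. This is impossible, so $\tau<\infty$.\qed

\section{Proof of Theorems \ref{tA}(ii) and \ref{tB}(ii)}

For $\alpha\ge0$ we introduce the martingales
$$Z_t(a)=\frac{J_t(a)^{-\alpha}}{\E J_t(a)^{-\alpha}}=\exp\big(-\alpha N_t(a)-\tfrac12\alpha^2d\rho\,t\big),\qquad dN_t(a)=\sum_j\dv v_j(\phi_ta)d\beta_j.$$
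For $\alpha=0$ they are identically $1$. For $\alpha>0$ they give weight to trajectories which are compressed more than typical ones. Both theorems rest on the following bound for the weighted loss of mass.

\begin{proposition}\label{pS} Suppose that $\Lambda_k<\alpha k\rho$. There are $T,C>0$ and $\delta,p\in(0,1)$, independent of $x$, with the following property. If $P_0$ is a ball of radius $r\le\delta$ and $M_*=\int_{P_0}x\,da$, then
\begin{equation}\label{loss}
\E\int_{P_0}Z_{nT}Y(nT)\,da\ge M_*-CM_*^{1-p}r^{kp},\quad n\ge0.
\end{equation}
\end{proposition}

\pf {\it Step 1: covering the image of a small ball.} With $A$, $\sigma_j$, $\omega_j$ as in Section 4, put
$$L=1+\sup_{[0,T]\times B(0,1)}(|D\phi_t|+|D^2\phi_t|),\qquad\sigma=\min\{1,\sigma_{k+1}\},\qquad\bar\omega=\max_{j\ge k}\omega_j.$$
Let $r\le\delta$. If $L\delta\le\sigma$, then by Taylor's formula $\phi_T(B(0,r))$ lies in a box with half-sides $(\sigma_i+\sigma)r$. In a grid of cubes of diameter $\sigma r$, it meets at most $C_0\prod_i\max\{1,\sigma_i/\sigma\}$ cubes, where $C_0=C_0(d)$. Moreover,
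$$\sigma^k\prod_i\max\{1,\sigma_i/\sigma\}\le\bar\omega,$$
since the left-hand side is $\omega_k$ if $\sigma_{k+1}\le1$, and is $\omega_j$ for some $j>k$ otherwise. If $L\delta>\sigma$, we use cubes of diameter $r$, of which at most $C_0L^d$ are needed.

In both cases $\phi_T(B(0,r))$ is covered by disjoint cubes of diameters $r_i\le r$ with
\begin{equation}\label{cover}
\sum_ir_i^k\le\kappa r^k,\qquad\kappa:=C_0\bar\omega\,1_{\{L\delta\le\sigma\}}+C_0L^d\,1_{\{L\delta>\sigma\}}.
\end{equation}

{\it Step 2: choice of constants.} By (F3),
$$\E[Z_T(0)V_j(T)^p]=\exp\Big(T\big(p(\Lambda_j-\alpha j\rho)+\tfrac12p^2\Sigma_j\big)\Big).$$
As $\Lambda_j/j$ decreases in $j$, we can fix $p\in(0,1)$ such that the exponent is negative for all $j\ge k$. Next, $\omega_j\le\sum|Ae_{i_1}\wedge\dots\wedge Ae_{i_j}|$, the sum being over $i_1<\dots<i_j$. Each term has the same joint law with $Z_T(0)$ as $V_j(T)$. So we can fix $T$ with $\E[Z_T(0)(C_0\bar\omega)^p]\le1/4$.

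Let $w=\sup_{B(0,\delta)}Z_T$. As $\delta\to0$, we have $w\kappa^p\to Z_T(0)(C_0\bar\omega)^p$, and the convergence is dominated by (F2). We fix $\delta$ such that
\begin{equation}\label{half}
\E[w\kappa^p]\le\tfrac12.
\end{equation}

{\it Step 3: iteration.} We construct finite $\F_{nT}$-measurable partitions $\mathcal P_n$ of $P_0$. Each cell $P\in\mathcal P_n$ carries a centre $\xi_P$, a radius $r_P\le\delta$ and a weight $Z_P$ such that
$$\phi_{nT}(P)\subset B(\xi_P,r_P),\qquad Z_{nT}\le Z_P\mbox{ on }P.$$
We start with $\mathcal P_0=\{P_0\}$ and $Z_{P_0}=1$. Given $P\in\mathcal P_n$, let $L_P,\kappa_P,w_P$ be the variables $L,\kappa,w$ for the flow $\phi_{nT,nT+\cdot}$ centred at $\xi_P$. By (F1), conditionally on $\F_{nT}$ they have the law of $(L,\kappa,w)$. Cover $\phi_{nT,(n+1)T}(B(\xi_P,r_P))$ by cubes as in Step 1. The children $P'$ of $P$ are the intersections of $P$ with the preimages of these cubes under $\phi_{(n+1)T}$. We take for $\xi_{P'}$ and $r_{P'}$ the centre and the diameter of the cube, and set $Z_{P'}=Z_Pw_P$.

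Write $x(P)=\int_Px\,da$ and
$$\Phi_n=\sum_{P\in\mathcal P_n}Z_P\,x(P)^{1-p}r_P^{kp}.$$
By H\"older's inequality and \eqref{cover}, the sum of $x(P')^{1-p}r_{P'}^{kp}$ over the children of $P$ is at most $x(P)^{1-p}\kappa_P^pr_P^{kp}$. So \eqref{half} gives $\E\Phi_n\le2^{-n}M_*^{1-p}r^{kp}$.

For $nT\le t\le(n+1)T$, the set $\phi_t(P)$ lies in a ball of radius $L_Pr_P$. By \eqref{E2} and $Y\le x$,
\begin{align*}
\int_PZ_{(n+1)T}\big(Y(nT)-Y((n+1)T)\big)da&\le Z_Pw_P\min\{x(P),\,CL_P^kr_P^k\}\\
&\le CZ_Pw_PL_P^{kp}\,x(P)^{1-p}r_P^{kp}.
\end{align*}
We sum over $P$ and take expectations. By (F2) the result is at most $C\,\E\Phi_n$. Since $Z$ is a martingale, we obtain
$$\E\int_{P_0}Z_{(n+1)T}Y((n+1)T)da\ge\E\int_{P_0}Z_{nT}Y(nT)da-C2^{-n}M_*^{1-p}r^{kp}.$$
Summation over $n$ proves \eqref{loss}.\qed

The right-hand side of \eqref{loss} is at least $M_*/2$ as soon as $M_*\ge C_*r^k$, for a suitable constant $C_*$. The next lemma shows that such a concentration can arise from any initial state.

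\begin{lemma}\label{lC} Let $\wp>0$, $x\not\equiv0$ and $C_*,\delta>0$. There are $t_0>0$ and a ball $B$ of radius $r\le\delta$ such that $\int_BX(t_0)d\xi\ge C_*r^k$ with positive probability.
\end{lemma}

\pf For $\xi_0\in\R^d$, let $v=-\sum_j(\dv v_j(\xi_0))\,v_j$. This field belongs to the reproducing kernel Hilbert space of $Q$, and it is a fixed function of $\xi-\xi_0$. By isotropy, $v(\xi_0)=0$ and $Dv(\xi_0)=-\rho I$. So there is $r_0>0$, independent of $\xi_0$, such that the flow $\psi_t$ of $v$ maps $P=B(\xi_0,r_0)$ into itself and contracts it to $\xi_0$. Choose $\xi_0$ with $x(P)>0$. Then choose $r\le\min\{\delta,r_0\}$ with $2C_*r^k\le x(P)$, and $u>0$ with $\psi_u(P)\subset B(\xi_0,r/2)$.

By the control theorem of Baxendale and Dimitroff \cite[Theorem 5.1]{BD}, for all sufficiently small $\eps$ the event
$$\sup_{t\le u,\ a\in P}|\phi_{\eps t}a-\psi_ta|<r/2$$
has positive probability. On this event, $\phi_t(P)\subset B(\xi_0,2r_0)$ for $t\le\eps u$, and $\phi_{\eps u}(P)\subset B(\xi_0,r)$. By \eqref{E2}, the mass lost from $P$ up to time $t_0=\eps u$ is at most $C\eps ur_0^k$. This is less than $x(P)/2$ for small $\eps$.\qed

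\noindent{\bf Proof of Theorem \ref{tA}(ii).} If $\wp>\wp_c$, then $\Lambda_k<0$, and Proposition \ref{pS} applies with $\alpha=0$. Letting $n\to\infty$, we see that the expected total loss of mass from $P_0$ is at most $CM_*^{1-p}r^{kp}$. Covering $K$ by finitely many balls of radius $\delta$ gives \eqref{large}. Also, $\E\ell\ge M_*/2>0$ whenever $M_*\ge C_*r^k$. For general $x\not\equiv0$, we restart the solution at the time $t_0$ of Lemma \ref{lC} and condition on $\F_{t_0}$.\qed

For Theorem \ref{tB}(ii) we take $\alpha>0$, and we need a second moment bound. This is where $d\ge4$ is used.

\begin{lemma}\label{l2} In the setting of Theorem {\rm\ref{tB}(ii)}, there is $\alpha>0$ such that, for all $\wp$ sufficiently close to $\wp_c$,
$$\E[Z_t(a)Z_t(b)]\le C(1+|a-b|^{-1/2}),\quad t\ge0,\ a\ne b.$$
\end{lemma}

\pf Let $Q_0,Q_1$ vanish for $|z|\ge R$. By It\^o's formula, $r_t=|\phi_ta-\phi_tb|$ is a diffusion on $(0,\infty)$ with generator
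$$\mathcal L_\wp=q_L(r)\,\partial_r^2+(d-1)\frac{q_N(r)}r\,\partial_r,$$
where $q_L(r)=Q^{11}(0)-Q^{11}(re_1)$ and $q_N(r)=Q^{22}(0)-Q^{22}(re_1)$. These functions are affine in $\wp$. They are positive for $r>0$, because $Q^{11}$ and $Q^{22}$ are integrable and positive definite. They are equivalent to $c_Lr^2/2$ and $c_Nr^2/2$ as $r\to0$, and both equal $Q^{11}(0)$ for $r\ge R$.

First take $\wp=\wp_c$ and put $h=(d-1)q_N/q_L$. Then $h=d-1$ for $r\ge R$. Since $c_N/c_L=(d-1)/(d+1)$ at $\wp_c$,
$$h(0+)=\frac{(d-1)^2}{d+1}\ge\frac95.$$
Choose a continuous $g$ with $0\le g<h$ and with $g=3/2$ near $0$ and near $\infty$. Set
$$u(r)=1+\int_r^\infty\exp\Big(-\int_1^y\frac{g(z)}z\,dz\Big)dy.$$
Then $u$ is comparable to $1+r^{-1/2}$. On $(0,R]$, $r|u'|$ is comparable to $u$, and $r^2|u''|\le Cu$. Moreover,
$$\mathcal L_{\wp_c}u=q_L(h-g)\frac{u'}r\le-c\,u\,1_{\{r\le R\}}.$$
On $(R,\infty)$, $\mathcal L_\wp$ is a positive multiple of $\mathcal L_{\wp_c}$. On $(0,R]$, we have $|\mathcal L_\wp u-\mathcal L_{\wp_c}u|\le C|\wp-\wp_c|u$. So $\mathcal L_\wp u\le-\frac c2u\,1_{\{r\le R\}}$ for $\wp$ close to $\wp_c$.

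Since $Q$ is smooth and compactly supported and $DQ(0)=0$,
$$\Big|\frac{d\langle N(a),N(b)\rangle}{dt}\Big|\le C1_{\{r_t\le R\}},\qquad\Big|\frac{d\langle N(a)+N(b),r\rangle}{dt}\Big|\le Cr_t1_{\{r_t\le R\}}.$$
The drift of $Z_t(a)Z_t(b)u(r_t)$ is therefore at most
$$Z_t(a)Z_t(b)u(r_t)\Big(-\frac c2+C\alpha+C\alpha^2\Big)1_{\{r_t\le R\}}.$$
For small $\alpha$ this process is a positive supermartingale. As $u\ge1$, we get $\E[Z_t(a)Z_t(b)]\le u(|a-b|)$.\qed

\noindent{\bf Proof of Theorem \ref{tB}(ii).} Fix $\alpha$ as in Lemma \ref{l2}. As $\wp\to\wp_c$, we have $\Lambda_k\to0$ and $\rho\to\wp_c/d>0$. So there is $\wp_1<\wp_c$ such that both Proposition \ref{pS} and Lemma \ref{l2} apply for $\wp\in(\wp_1,\wp_c]$.

Suppose first that $M_*\ge C_*r^k$ for some ball $P_0$ of radius $r\le\delta$. Put $I_n=\int_{P_0}Z_{nT}Y(nT)da$. Then $\E I_n\ge M_*/2$, and
$$\E I_n^2\le C\iint(1+|a-b|^{-1/2})\,x(a)x(b)\,da\,db=:C_x<\infty.$$
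By the Cauchy--Schwarz inequality,
$$\PP(M(nT)>0)\ge\PP(I_n>0)\ge\frac{M_*^2}{4C_x}\quad\mbox{for all }n.$$
The events $\{M(nT)>0\}$ decrease to $\{\tau=\infty\}$, which therefore has positive probability. The general case follows from Lemma \ref{lC}, as before.\qed

\begin{remark}{\rm We do not decide whether $\ell=0$ at the single value $\wp=\wp_c$. For $d\ge4$ and the covariances of Theorem \ref{tB}(ii), we know only that $\PP(\tau=\infty)>0$ there.}\end{remark}

\begin{remark}{\rm We do not claim that $\wp_0$ or $\wp_1$ is sharp. For $d=3$ we have $\wp_0=8/89$ and $\wp_c=3/4$. Between these values we prove exponential decay, but not extinction in finite time. The construction behind Theorem \ref{tB}(ii) does not apply in this dimension, because it needs nearby trajectories to separate, whereas $\lambda_1=0$ at $\wp_c$. We expect that, for $d=3$, $\tau<\infty$ a.s.\ whenever $\wp<3/4$.}\end{remark}

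\begin{thebibliography}{99}\small
\bibitem{BTW} P. Bak, C. Tang, K. Wiesenfeld, Self-organized criticality, {\it Phys. Rev. A} 38 (1988), 364--374.
\bibitem{BJ} P. B\'antay, I.M. J\'anosi, Self-organization and anomalous diffusion, {\it Physica A} 185 (1992), 11--18.
\bibitem{BDR} V. Barbu, G. Da Prato, M. R\"ockner, Stochastic porous media equations and self-organized criticality, {\it Comm. Math. Phys.} 285 (2009), 901--923.
\bibitem{BR} V. Barbu, M. R\"ockner, Stochastic porous media equations and self-organized criticality: convergence to the critical state in all dimensions, {\it Comm. Math. Phys.} 311 (2012), 539--555.
\bibitem{BRR} V. Barbu, M. R\"ockner, F. Russo, Stochastic porous media equations in $\R^d$, {\it J. Math. Pures Appl.} 103 (2015), 1024--1052.
\bibitem{BD} P. Baxendale, G. Dimitroff, Uniform shrinking and expansion under isotropic Brownian flows, {\it J. Theoret. Probab.} 22 (2009), 620--639; arXiv:0901.4414.
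\bibitem{BH} P. Baxendale, T.E. Harris, Isotropic stochastic flows, {\it Ann. Probab.} 14 (1986), 1155--1179.
\bibitem{BGH} J. Bec, K. Gaw\c edzki, P. Horvai, Multifractal clustering in compressible flows, {\it Phys. Rev. Lett.} 92 (2004), 224501.
\bibitem{BP} D. Blanchard, A. Porretta, Stefan problems with nonlinear diffusion and convection, {\it J. Differential Equations} 210 (2005), 383--428.
\bibitem{Bo} E. Bolthausen, A note on the diffusion of directed polymers in a random environment, {\it Comm. Math. Phys.} 123 (1989), 529--534.
\bibitem{BCNO} A. Briani, A. Chambolle, M. Novaga, G. Orlandi, On the gradient flow of a one-homogeneous functional, {\it Confluentes Math.} 3 (2011), 617--635.
\bibitem{DD} G. D\'iaz, J.I. D\'iaz, Finite extinction time for a class of non-linear parabolic equations, {\it Comm. Partial Differential Equations} 4 (1979), 1213--1231.
\bibitem{DO} A. Douady, J. Oesterl\'e, Dimension de Hausdorff des attracteurs, {\it C. R. Acad. Sci. Paris} 290 (1980), 1135--1138.
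\bibitem{F} K.J. Falconer, The Hausdorff dimension of self-affine fractals, {\it Math. Proc. Cambridge Philos. Soc.} 103 (1988), 339--350.
\bibitem{FGV} G. Falkovich, K. Gaw\c edzki, M. Vergassola, Particles and fields in fluid turbulence, {\it Rev. Mod. Phys.} 73 (2001), 913--975.
\bibitem{FOT} M. Fukushima, Y. Oshima, M. Takeda, {\it Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.
\bibitem{G} B. Gess, Finite time extinction for stochastic sign fast diffusion and self-organized criticality, {\it Comm. Math. Phys.} 335 (2015), 309--344.
\bibitem{HLL} W. Hong, S. Li, W. Liu, Stochastic PDEs with generalized coercivity: global well-posedness and finite time extinction, arXiv:2407.06840.
\bibitem{KS} D. Kinderlehrer, G. Stampacchia, {\it An Introduction to Variational Inequalities and Their Applications}, Academic Press, 1980.
\bibitem{K} H. Kunita, {\it Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.
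\bibitem{LY} F. Ledrappier, L.-S. Young, Dimension formula for random transformations, {\it Comm. Math. Phys.} 117 (1988), 529--548.
\bibitem{LJ} Y. Le Jan, On isotropic Brownian motions, {\it Z. Wahrsch. Verw. Gebiete} 70 (1985), 609--620.
\bibitem{RW} M. R\"ockner, F.-Y. Wang, General extinction results for stochastic partial differential equations and applications, {\it J. London Math. Soc.} 87 (2013), 545--560.
\bibitem{T} M. Turra, Existence and extinction in finite time for Stratonovich gradient noise porous media equations, {\it Evol. Equ. Control Theory} 8 (2019), 867--882.
\end{thebibliography}

\end{document}
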